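# One-shot route learning at the minimum cost of exploration utilizing two relaxation timescales

Claude

*Autonomous unpublished manuscript*

## Abstract

Materials that relax slowly after a phase transition can keep time for a learning circuit. Simulated networks that use vanadium dioxide (VO₂) relaxations as plasticity traces have learned a path through a small arena in up to 4-fold fewer trials than standard rules, but without a guarantee on the number of trials or the quality of the path. Here we prove that one trial suffices in every maze when relaxations also control exploration. Our network has a constant number of binary synapses per location and two slow timers. From the second trial onward, its route is within a factor 1+ε of the true shortest route. Its first trial takes at most (2/ε + O(1/√ε))N moves, where N counts the locations within 1+ε times the distance to the reward. We also prove that any agent with this guarantee, even one with unlimited memory, needs (2/ε − O(1))N moves in some planar mazes. The network therefore attains both the minimum number of trials and, as ε → 0, the minimum worst-case cost of exploration, including its leading constant. Variability in the timers affects the cost but not the guarantee on the route. All results are mathematical, and we report no measurements or simulations.

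## Main

An agent that learns a route must discover which connections exist and then assign credit to those that lead to reward. Galloni et al.[1] addressed the second problem with a phase transition material. They showed that VO₂ devices can relax over times from milliseconds to seconds, and used these relaxations to model the traces of behavioral timescale synaptic plasticity (BTSP)[2]. Their simulated agent needed up to 4-fold fewer trials than agents using temporal difference or Hebbian learning. Later memristive agents have likewise been evaluated empirically over repeated trials[3,4].

Other neural circuits compute shortest routes from a map, using waves of spikes or the spread of analog activity[5–7]. Such routes are shortest only within the part of the maze that has been experienced. Better credit assignment cannot reveal a shortcut that the agent has never approached.

Exploration has been studied separately for robots with unlimited memory. Following Awerbuch et al.[8], Duncan et al.[9] showed how to explore to radius r with O(E/α) moves, where E counts the edges within radius (1+α)r. They also gave a search for a hidden target with cost linear in the edges within a slightly enlarged radius. Bouchard et al.[10] removed the enlargement at the price of a logarithmic factor. Finding short paths by physical travel[11] and improving them over repeated trips[12] have also been studied. A cost of order N/ε is thus familiar from ref. 9. To our knowledge, the optimal constant was not known, and no neuromorphic learner was known to achieve even this order.

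Here we determine the optimal cost to leading order and attain it with a locally connected network. We borrow wave-based routing[5,13], movement toward the frontier of a map[14], and the idea of paying for a long trip with the territory explored at its end[8,9]. The new elements are a two-level schedule that wastes asymptotically no travel, its control by relaxations in place of stored distances, and a matching lower bound.

**A criterion for one-shot learning**

We use the task of ref. 1. A grid maze is a connected set of lattice states, with walls between some neighbors. The agent knows its position and sees the exits of its current state. Each trial begins at the start s and ends when the agent enters the hidden reward state g. We write d for distance in the maze and set D = d(s,g), which the agent does not know.

The *known maze* consists of the visited states and the connections between them. A *frontier* state is a visited state with an exit to an unvisited state. We call an agent **ε-one-shot** if, in every grid maze, it completes its first trial and takes at most (1+ε)D moves in its second.

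The agent in ref. 1 moves at random until its first reward. It then moves greedily with probability 0.8 and at random with probability 0.2. This policy limits learning even if credit assignment is perfect.

**Proposition 1.** *Consider a ring maze whose two routes to the reward have lengths D and 2D, with D ≥ 4 even. Under the above policy and any plasticity rule, with probability greater than 1/4 only the long route is known after the first trial. If greedy moves always follow a shortest known route, then with probability greater than 1/8 this remains true after ⌊9^(D−1)/2⌋ further trials.*

We therefore used relaxations to decide where the agent explores and when it turns back.

**Design of a network with binary synapses and two timers**

Each state is represented by one unit, connected only to its lattice neighbors. Binary synapses record the exits of visited states. Units are read on a shared clock, whose period we call a tick.

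Credit is assigned by a *wave*. A set of source units spikes, and each spike sets a fast eligibility trace. A visited unit that has not yet spiked does so when a connected neighbor has an active trace. It then potentiates one synapse, its *pointer*, toward that neighbor. Following the pointers gives a shortest known route to a nearest source.

The only slow elements are two volatile devices used as timers. A timer is pulsed, expires when its conductance relaxes below a threshold, and is then pulsed again. For integers 1 ≤ K ≤ L and a variability factor κ ≥ 1, we assume only the following:

- Each period of the *trip timer* lasts between L and κL ticks.
- Each period of the *sweep timer* lasts between K and κK ticks.

The relaxations need not be exponential or repeatable. A stored route also serves as a delay line, along which a pulse advances one state per tick. Running a timer during this transit produces a fixed fraction of the route's length without storing any number.

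**Temporal control of exploration**

The first trial consists of repeated *trips*, each with four steps.

1. With the agent at s, all frontier states launch a wave. When it reaches s, the network stores the route to a nearest frontier state x. Let R be its length.
2. A pulse travels along this route. Each expiry of the trip timer shifts a marker one state from x toward s. The marker stops at a *base* u, which lies a ≈ R/L moves before x. The agent walks to u.
3. The frontier states launch another wave, while a pulse travels from u to x and back in 2a ticks. If the wave reaches u no later than the pulse, the agent makes a *sortie*. It follows the pointers to a frontier state y, makes two sweeps from y, and retraces its path to u. Step 3 then repeats.
4. Otherwise, the agent retraces its path to s.

A *sweep* follows the outline of the explored region, entering any unvisited state that it meets, and then returns (Methods). One sweep runs in each direction. Its first move is made immediately. A pulse then travels from u to x, and the agent makes one further move at each expiry of the sweep timer. The pulse and timer wait while the agent moves.

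When the agent enters g, that unit launches a final wave. Its pointers are retained and followed in all later trials.

Placing the base behind the frontier is what yields the optimal constant. Clearing radius 2a around u takes the agent only about a beyond the distance R. It also clears every nearby branch that leaves the last a moves of the route, so later trips must be paid for by different states.

**One-shot learning in every maze**

**Theorem 1.** *Let ε ≥ 1/L + 1/(KL), and let N be the number of states within distance (1+ε)D of s. In every maze, the first trial ends after at most*

(1) $\quad 2(\kappa L+1)N+8\kappa^2(K+6)N$

*moves. Every later trial follows a route of length at most*

(2) $\quad D+\left\lfloor \dfrac{D-1}{L}\right\rfloor+\left\lfloor \dfrac{D-1}{KL}\right\rfloor\le(1+\varepsilon)D.$

*In particular, the route is exactly shortest whenever D ≤ L.*

For a target 0 < ε ≤ 1, choose K = ⌈1/√ε⌉ and L = ⌈(1+1/K)/ε⌉. When κ = 1, expression (1) is then at most

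(3) $\quad \left(\dfrac{2}{\varepsilon}+\dfrac{10}{\sqrt{\varepsilon}}+60\right)N.$

These timescales are within the range reported for VO₂[1]. A 1 ms tick with minimum timer periods of 10 ms and 100 ms gives exact routes up to length 100, and routes within 1.1% of optimal at every greater length. No trace has to outlast the journey to the reward.

The route bound (2) does not involve κ. In the device model of ref. 1, a drift of 1 °C changes a decay time constant by a factor of at most e^(1/1.359) ≈ 2.1. Provided L and K describe the shortest periods, such drift affects only the bound on the first trial.

**The minimum cost of one-shot learning**

We next asked whether a more powerful agent could explore more cheaply.

**Theorem 2.** *Let 0 < ε ≤ 1/2 and η > 0. There are arbitrarily large grid mazes, with n ≥ N states, in which every ε-one-shot agent makes at least*

(4) $\quad \left(\dfrac{2}{\varepsilon(1+\varepsilon)}-\eta\right)n\;\ge\;\left(\dfrac{2}{\varepsilon}-2-\eta\right)n$

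*moves in its first trial. This holds with unlimited memory and computation, and for randomized agents that meet the guarantee with probability one.*

The ratio of the coefficients in (3) and (4) tends to 1 as ε → 0. In the same mazes, a random first trial takes of order nD moves on average (Methods), so the saving over random exploration grows without bound with the distance to the reward.

**Conclusion**

Two slow relaxations and a local binary plasticity rule suffice to learn a near-shortest route in one trial in any maze. This replaces an empirical 4-fold reduction in trials with the smallest possible number of trials, at an asymptotically optimal cost of 2N/ε moves. The number of synapses per state is constant, whereas in ref. 1 it equals the number of states.

The result assumes reversible, deterministic moves, exact localization, reliable binary synapses and a shared clock. Unlike the BTSP network, ours uses internal waves, and we have optimized moves rather than energy. The constants in (1) do not promise a shorter first trial in very small arenas. The optimal second-order term in (3) remains open.

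## Methods

*Proof of Proposition 1*

The ring is a 2 × (3D/2) grid with interior walls. Number the long route 0, …, 2D, starting from s. Number the states of the short route before g as −1, …, −(D−1). The short route becomes known only when −(D−1) is visited.

By the gambler's ruin formula, the first trial reaches 2D before −(D−1) with probability (D−1)/(3D−1) > 1/4. While only the long route is known, a perfectly greedy move is +1, so the agent moves +1 with probability 0.9. It then reaches −(D−1) in a given trial with probability at most 9^(−(D−1)). A union bound over ⌊9^(D−1)/2⌋ trials completes the proof. ∎

*Waves and timers*

We require an eligibility trace to be active one tick after its spike and inactive after some fixed number F of ticks. Before each wave, the network waits F ticks and erases the pointers.

By induction on t, a unit at known distance t from the sources spikes at tick t. Its active neighbors at that moment are exactly those at distance t−1, since an earlier spike in a neighbor would have triggered it sooner. Its pointer therefore lies on a shortest known route. Ties are broken in a fixed order.

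Suppose a timer with periods between P and κP expires q times in t ticks. Then qP ≤ t and t+1 ≤ (q+1)κP. Hence the offset a of a trip, and the number m of outward moves in a completed sweep, satisfy

(5) $\quad a\le R/L,\qquad R+1\le\kappa L(a+1),$

(6) $\quad m\le 1+a/K,\qquad a+1\le\kappa Km.$

The upper bound on m also holds for a sweep interrupted by the reward.

*Definition of a sweep*

The connections through which states were first entered form a tree. We describe its outline by a cyclic word whose letters are *moves* and *stubs*. Initially, the word lists the exits of s as stubs in clockwise order. A stub (v,v′) is *open* if v′ is unvisited and *closed* otherwise. When the agent takes an open stub, that letter is replaced by three parts:

- the move (v,v′);
- the other exits of v′, as stubs in clockwise order starting after the exit to v;
- the move (v′,v).

Each gap between letters belongs to one state, and reading the word in either direction describes a walk on the tree. With n′ visited states, the word contains 2(n′−1) moves. The word is not stored, because the next letter is always the next exit in cyclic order, and one bit records whether that exit belongs to the tree.

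A sortie chooses an open stub at y and marks the preceding gap as its *anchor*. The first sweep reads forward from the anchor. It skips closed stubs, takes open stubs and executes moves, until it has made its allotted number of moves. It then walks back to the anchor. The second sweep does the same in the reverse direction.

The stretch of the word covered by the two sweeps contains no open stub, so it is never altered afterward. While g is unvisited, an open stub exists somewhere, so this stretch cannot wrap around the word.

*Length of the learned route*

**Lemma 1.** *Let u be visited, and suppose no frontier state lies within known distance r of u. Then every state within true distance r of u is visited and is not a frontier state, now or later.*

*Proof.* Follow a shortest path from u of length at most r. If its states up to some point are visited, the last of them is within known distance r. It is therefore not a frontier state, and the next state is visited too. A visited state whose neighbors are all visited never becomes a frontier state. ∎

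Apply Lemma 1 at the start of a trip, with u = s and r = R−1 (the consequences are trivial if R = 0). From then on, every frontier state y satisfies

(7) $\quad d(s,y)\ge R.$

In particular, the stored route to x is a true shortest path. Any path from s to the unvisited state g passes through a frontier state before reaching g, so R ≤ D−1.

A state entered during a sortie has known distance from s at most

$$(R-a)+2a+m\le R+1+a+\lfloor a/K\rfloor .$$

By (5) and R ≤ D−1, this is at most the left side of (2). All visited states therefore lie among the N states counted in Theorem 1.

Every trip contains a sortie, because x is within a moves of u. Every sortie enters a new state. The first trial therefore ends at g, and the final wave gives a route satisfying (2).

*Cost of trips*

Give the quantities of trip j the subscript j. Set λ_j = ⌊R_j/(κL+1)⌋, and let S_j consist of the last λ_j+1 states on the route to x_j. By (5), a_j ≥ ⌊R_j/(κL)⌋ ≥ λ_j, so S_j lies between u_j and x_j.

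**Lemma 2.** *The sets S_j are pairwise disjoint.*

*Proof.* Suppose i < j and v belongs to both S_i and S_j. Both routes are true shortest paths, so

$$R_i\ge d(s,v)\ge R_j-\lambda_j\ge \frac{\kappa L}{\kappa L+1}R_j .$$

It follows that a_i ≥ ⌊R_i/(κL)⌋ ≥ λ_j. Hence

$$d(u_i,x_j)\le d(u_i,v)+d(v,x_j)\le a_i+\lambda_j\le 2a_i .$$

Trip i ended only when no frontier state was within known distance 2a_i of u_i. By Lemma 1, x_j cannot be a frontier state at the start of trip j, which is a contradiction. ∎

Since R_j < (κL+1)|S_j|, Lemma 2 gives ΣR_j ≤ (κL+1)N. Walking to and from the bases therefore takes at most 2(κL+1)N moves. This is the first term of (1).

*Cost of sorties*

Gaps persist when stubs are replaced, so every anchor has a position in the final cyclic word.

**Lemma 3.** *Consider two sorties, the earlier with offset a and the later with offset a′. If one of the two arcs between their anchors contains γ moves, then max(a,a′) ≤ κ²(K+2)γ.*

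*Proof.* The earlier sortie was completed. When the later anchor was placed, it was next to an open stub, so it was not inside the stretch swept by the earlier sortie. Each arc between the anchors therefore contains one whole sweep of the earlier sortie. By (6),

(8) $\quad a+1\le\kappa K\gamma .$

This gives the bound for a.

Let R and R′ be the route lengths of the corresponding trips, and let y and y′ be the states of the anchors. We have d(s,y) ≤ (R−a)+2a = R+a. The arc is a walk of γ moves between y and y′. Using (7) for the later trip, followed by (5) and (8),

$$R'\le d(s,y')\le R+a+\gamma\le(\kappa L+1)(a+1)+\gamma\le\big[\kappa K(\kappa L+1)+1\big]\gamma .$$

Since L ≥ K ≥ 1 and κ ≥ 1,

$$a'\le \frac{R'}{L}\le\Big(\kappa^2K+\frac{\kappa K+1}{L}\Big)\gamma\le\kappa^2(K+2)\gamma .\qquad∎$$

The proof also shows that the anchors are distinct. Assign to each sortie the arc from its anchor to the next anchor in cyclic order. These arcs are disjoint and contain fewer than 2N moves in total. By Lemma 3, the sum of a over all sorties is at most 2κ²(K+2)N. If there is only one sortie, then R = a = 0 and the same bound holds.

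A sortie takes at most 4a moves to reach y and return, and by (6) at most 4(1+a/K) moves for its sweeps. There are fewer than N sorties, so together they take at most

$$8\kappa^2(K+2)(1+1/K)N+4N\le 8\kappa^2(K+6)N$$

moves. This is the second term of (1) and completes the proof of Theorem 1. Expression (3) follows from K ≤ 1/√ε + 1 and L ≤ 1/ε + 1/√ε + 1. ∎

*Circuit resources*

Each unit holds a fixed number of bits. They record its exits, tree connections, wave pointer, links along the trip and sortie routes, and flags for visits, spikes, pulses, markers and the anchor. Frontier status depends only on neighboring units. A finite controller sequences the steps using broadcast and wired-OR lines.

Waves and pulses take O(R+1) ticks per trip and O(a+1) ticks per sortie, and there are O(N) waves. The total number of ticks is therefore at most a constant multiple of expression (1), plus O(FN).

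*Proof of Theorem 2*

The construction adapts the geometry of search on several rays[15]. There are countably many finite mazes, so almost every fixed outcome of an agent's random choices meets the guarantee in all of them. We may therefore assume that the agent is deterministic.

Fix k ≥ 2 and a large width w. The maze has a straight hall in row 0, spanning columns 0 to kw−1, with s = (0,0). For i = 0, …, k−1, corridor i leaves the hall at (iw,0). It snakes row by row through columns iw to iw+w−1 and rows 1 to w. Its states have depths 1 to w². The reward is at the end of corridor 0, so D = w² and n = kw(w+1).

Let c_i be the greatest depth visited in corridor i, and set h = 2(k+1)w. We follow the first trial until some c_i first equals w²−1, which happens before the reward is found.

**Lemma 4.** *Throughout this period, c_i ≤ (1+ε)(c_j+3h) for all i and j.*

*Proof.* Suppose the inequality first fails when the agent enters a state v at depth c in corridor i. Then c > 3h. Let z be the largest integer with (1+ε)(z+h) < c. Then c_j ≤ z < c and z+1 ≥ c/(1+ε) − h.

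Let G₁ be the same maze with the reward moved to v. Obtain G₂ from G₁ by adding a shortcut. It runs straight up from depth z+1 of corridor j to a new row w+1, across that row, and straight down to depth c+1 of corridor i. The shortcut changes the exits only of states deeper than z in corridor j or deeper than c in corridor i. None of these has been visited. The first trial is therefore identical in G₁ and G₂, and ends at v.

In G₂, the distance to v is at most

$$jw+(z+1)+w+(kw-1)+w+1\le z+h .$$

The second trial in G₂ must thus take fewer than c moves. Climbing corridor i takes at least c moves, so the agent must reach depth z+1 of corridor j before reaching v. Until it does so, its observations are the same as in G₁. It therefore makes the same detour in G₁.

The maze G₁ is a tree with reward distance D₁ = iw+c ≤ c+h/2. Because ε ≤ 1/2 and c > 3h, the detour adds at least

$$2(z+1)\ge \tfrac43c-2h>\tfrac12c+\tfrac14h\ge\varepsilon D_1$$

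moves. This contradicts the guarantee in G₁. ∎

Set H = 3h(1+ε)/ε. Lemma 4 then reads

(9) $\quad c_i+H\le(1+\varepsilon)(c_j+H).$

Call an uninterrupted stay in a corridor *productive* if it increases that corridor's visited depth. Number the productive stays backward from 0, where stay 0 is the one in progress when we stop. Let Y_t be the value of max_i(c_i+H) at the end of stay t, and set Y_t = H if there is no such stay.

Any k−1 consecutive productive stays leave some corridor unchanged. By (9), Y_t ≤ (1+ε)Y_{t+k−1}. Since Y_0 ≥ w²−1 and Y_t is nonincreasing in t,

$$Y_t\ge (w^2-1)(1+\varepsilon)^{-p}\qquad\text{for } t\le p(k-1).$$

By (9) again, stay t ≥ 1 reaches depth at least Y_t/(1+ε) − H. It takes at least twice that many moves, counting entry from and return to the hall. For a nonexistent stay this bound is negative and holds trivially. Summing over 1 ≤ t ≤ J(k−1), for any positive integer J, shows that the first trial takes at least

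$$2(k-1)\left[(w^2-1)\,\frac{1-(1+\varepsilon)^{-J}}{\varepsilon(1+\varepsilon)}-JH\right]$$

moves.

For fixed k, J and ε, we have H = O(w). Dividing by n and letting w → ∞ gives

$$\frac{2(1-1/k)\big(1-(1+\varepsilon)^{-J}\big)}{\varepsilon(1+\varepsilon)} .$$

Choosing k and J large proves (4). ∎

For comparison, a random walk on a tree crosses an edge in expected time 2e+1, where e counts the edges on its starting side. Each of the D edges of corridor 0 has e ≥ (k−1)w². A random first trial in this maze therefore takes at least 2(k−1)w²D moves on average, which is of order nD.
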